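\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\maj}{\prec_{\mathrm u}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\dw}{\delta^{\mathrm w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
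\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Joint majorization in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe, by means of tracial inequalities, the closed convex hull of the unitary orbit of a normal element, or of a commuting tuple of normal elements, in an arbitrary unital C*-algebra. We also compute the distance to this set. For non-normal elements no tracial description is valid in all C*-algebras. We show, however, that traces determine the majorization of arbitrary tuples in all matrix algebras over a separable unital nuclear C*-algebra exactly when that algebra has no elementary subquotients. In the simple case with traces, the criterion consists of the polynomial trace inequalities that majorization implies for matrices.
\end{abstract}
\maketitle

\section{Introduction}
Majorization of selfadjoint matrices has a counterpart in several variables. Let us call $a=(a_1,\dots,a_n)$ a \emph{normal tuple} if its entries are normal and commute with each other. For normal tuples of matrices $a$ and $b$, the following conditions are known to be equivalent (see \cite[Section 2]{MS}):
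\begin{enumerate}[(1)]
\item $a$ is a convex combination of tuples $u^*bu=(u^*b_1u,\dots,u^*b_nu)$ with $u$ unitary,
\item $\Tr(f(a))\leq \Tr(f(b))$ for every convex function $f\colon\C^n\to\R$.
\end{enumerate}
For a single selfadjoint element, Ng, Robert, and Skoufranis \cite{NRS} extended this equivalence to every unital C*-algebra $A$. In their theorem the trace runs through the cone $\T(A)$ of all lower semicontinuous traces $\tau\colon A_+\to[0,\infty]$, densely finite or not. Beyond one selfadjoint element, extensions have been found for particular classes of algebras: II$_1$ factors (Argerami and Massey \cite{AM}), simple C*-algebras of tracial rank zero (Hu and Lin \cite{HL}, for normal elements), and subhomogeneous C*-algebras (Mootoo and Skoufranis \cite{MS}). Our first theorem places no restriction on the algebra.

\begin{theorem}\label{mainthm}
Let $A$ be a unital C*-algebra and let $a,b\in A^n$ be normal tuples. The following are equivalent:
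\begin{enumerate}[(i)]
\item $a\in\overline{\co\{u^*bu\mid u\in\U(A)\}}$,
\item $\tau(f(a))\leq\tau(f(b))$ for all $\tau\in\T(A)$ and all convex $f\colon\C^n\to[0,\infty)$.
\end{enumerate}
\end{theorem}

Here $\U(A)$ is the unitary group and $\co$ stands for convex hull. When two tuples, normal or not, satisfy (i), we write $a\maj b$ and say that $b$ majorizes $a$. Theorem \ref{mainthm} is the case $r=0$ of an exact distance formula (Theorem \ref{distance}). It contains \cite[Theorem 1.1]{NRS} (Remark \ref{recover}).

One would like to remove normality as well. Let $\mathcal C_n$ be the universal unital C*-algebra generated by $n$ contractions. If $a\in A^n$ is a tuple of contractions, we write $f\mapsto f(a)$ for the corresponding homomorphism $\mathcal C_n\to A$. The \emph{distribution} of $a$ under $\tau\in\T(A)$ is the trace $\tau_a$ on $\mathcal C_n$ given by $\tau_a(f)=\tau(f(a))$. A criterion in the spirit of (ii) can only depend on the set
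\[
\mathrm D_A(a,b)=\{(\tau_a,\tau_b)\mid\tau\in\T(A)\}.
\]
No such criterion holds in all C*-algebras; there are obstructions in $M_6(\C)$ and in $C^*_r(\mathbb F_2)$ (Proposition \ref{obstruction} and Example \ref{free}). Among nuclear C*-algebras we can say exactly when traces suffice. Following Thiel and Vilalta \cite{TV}, we call $A$ \emph{nowhere scattered} if it has no nonzero elementary subquotient. Equivalently, no irreducible representation of $A$ has a nonzero compact operator in its range \cite[Theorem 3.1]{TV}. Examples include all $\mathcal Z$-stable C*-algebras and all simple unital infinite dimensional ones.

\begin{theorem}\label{nuclearthm}
Let $A$ be a separable unital nuclear C*-algebra. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is nowhere scattered.
\item Let $k,n\in\N$. Let $a,b$ be $n$-tuples of contractions in $M_k(A)$, and let $a',b'$ be $n$-tuples of contractions in a separable unital nuclear C*-algebra $B$. If $\mathrm D_{M_k(A)}(a,b)=\mathrm D_B(a',b')$ and $a'\maj b'$, then $a\maj b$.
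\end{enumerate}
\end{theorem}

Again there is a version for distances (Theorem \ref{nucleardistance}). Theorem \ref{nuclearthm} shows that traces decide majorization, but it does not supply a list of inequalities. We obtain such a list only in the simple case. Call a pair $(p,q)$ of selfadjoint $*$-polynomials in $n$ noncommuting variables \emph{admissible} if $\Tr(p(x))\leq\Tr(q(y))$ whenever $x\maj y$ are $n$-tuples of contractions in a matrix algebra $M_k(\C)$.

\begin{theorem}\label{simplethm}
Let $A$ be a simple, separable, unital, nuclear, infinite dimensional C*-algebra. Let $a,b\in A^n$ be arbitrary tuples of contractions.
\begin{enumerate}[(i)]
\item If $A$ has a tracial state, then $a\maj b$ if and only if $\tau(p(a))\leq\tau(q(b))$ for all tracial states $\tau$ and all admissible pairs $(p,q)$.
\item If $A$ has no tracial state, then $a\maj b$ if and only if $b_j\mapsto a_j$ defines a unital completely positive (u.c.p.) map on the operator system generated by $b_1,\dots,b_n$.
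\end{enumerate}
\end{theorem}

Noncommuting tuples of matrices were recently studied by Kennedy and Skoufranis \cite{KS}. They characterize the existence of a trace preserving u.c.p. map taking $b$ to $a$, and they show that this relation is strictly weaker than $a\maj b$.

Let us comment on the proofs. The argument of \cite{NRS} passes to $A^{**}$ by Day's Hahn--Banach method and then arranges center-valued eigenvalues in decreasing order. No such ordering is available in $\C^n$. We keep the first step, but we choose the separating functional to be an extreme point. It then lives on a single factor summand of $A^{**}$, so the center plays no role. In a factor, Theorem \ref{mainthm} becomes a finite transportation problem in which some capacities are infinite. For Theorem \ref{nuclearthm} we use instead a one-sided form of a uniqueness theorem of Ciuperca, Giordano, Ng, and Niu \cite{CGNN}.

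Section \ref{prelims} fixes notation and proves the necessity of the tracial inequalities. Section \ref{factors} deals with factors. Theorem \ref{mainthm} is proved in Section \ref{normal}, and Theorems \ref{nuclearthm} and \ref{simplethm} in Section \ref{nuclear}. In Section \ref{uniform} we extend the uniform majorization theorems of \cite{NRS} to normal tuples.

\section{Preliminaries on joint majorization}\label{prelims}
We give $A^n$ the norm $\|x\|=\max_j\|x_j\|$ and $\C^n$ the norm $|z|=\max_j|z_j|$. Maps are applied to tuples entrywise, homomorphisms are $*$-homomorphisms, and $0\cdot\infty=0$. For $A$ unital and $a,b\in A^n$, set
\[
\delta_A(a,b)=\mathrm{dist}\big(a,\co\{u^*bu\mid u\in\U(A)\}\big).
\]
If $M$ is a von Neumann algebra and $a,b\in M^n$, we denote by $\K_M(b)$ the weak* closure of $\co\{u^*bu\mid u\in\U(M)\}$, and by $\dw_M(a,b)$ the norm distance from $a$ to $\K_M(b)$. This distance is attained, by compactness. Clearly $\dw_M(a,b)\leq\|a-b\|$, and $\dw_M(\pi(a),\pi(b))\leq\delta_A(a,b)$ for every unital homomorphism $\pi\colon A\to M$.

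\begin{lemma}\label{triangle}
We have $\dw_M(a,c)\leq\dw_M(a,b)+\dw_M(b,c)$ for all $a,b,c\in M^n$.
\end{lemma}
\begin{proof}
The sum of $\K_M(c)$ and the closed ball of radius $\dw_M(b,c)$ is weak* compact, convex, and invariant under unitary conjugation. It contains $b$, so it contains $\K_M(b)$.
\end{proof}

The next lemma lets us work with contractions in place of unitaries. A similar device is used in \cite[Section 3]{CGNN}.

\begin{lemma}\label{contractions}
Let $M$ be a factor and $b,c\in M^n$. If $(1,c)$ belongs to the weak* closed convex hull of $\{(d^*d,d^*bd)\mid d\in M,\ \|d\|\leq1\}$, then $c\in\K_M(b)$.
\end{lemma}
\begin{proof}
Let $M\subseteq B(H)$. Let $d=v|d|$ be the polar decomposition of a contraction in $M$ and put $p=v^*v$. We first find unitaries $u_k\in M$ with $u_kp\to v$ strongly. If $p$ is finite, then $v$ itself extends to a unitary. Otherwise, write $p=\sum_{i=1}^\infty p_i$ with $p_i\sim p$ and let $e_k=p_1+\dots+p_k$. Since $p-e_k\sim p$, both $1-e_k$ and $1-ve_kv^*$ are equivalent to $1$. So $ve_k$ extends to a unitary $u_k$, and $u_kp-v=(u_k-v)(p-e_k)\to0$ strongly.

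We have
\[
u_k-d=(u_kp-v)+\big(u_k(1-p)+v\big)(1-|d|),\qquad (1-|d|)^2\leq 1-d^*d.
\]
Hence, given $\epsilon>0$ and a finite set $F\subseteq H$ of unit vectors, there is a unitary $u$ such that $\|(u-d)\xi\|^2\leq4\langle(1-d^*d)\xi,\xi\rangle+\epsilon$ for all $\xi\in F$. Choose such a unitary $u_i$ for each $d_i$ in a convex combination $\sum_it_i(d_i^*d_i,d_i^*bd_i)$. By the Cauchy--Schwarz inequality, for $\xi\in F$ and all $j$,
\[
\Big|\sum_it_i\langle(u_i^*b_ju_i-d_i^*b_jd_i)\xi,\xi\rangle\Big|
\leq2\|b\|\Big(4\Big\langle\Big(1-\sum_it_id_i^*d_i\Big)\xi,\xi\Big\rangle+\epsilon\Big)^{1/2}.
\]
Taking the convex combination close to $(1,c)$, we see that $c$ is in the weak operator closure of the bounded set $\co\{u^*bu\mid u\in\U(M)\}$. This closure is $\K_M(b)$.
\end{proof}

For a convex function $f\colon\C^n\to\R$ and $r\geq0$, define
\[
f_r(z)=\min_{|w|\leq r}f(z+w).
\]
This function is convex, hence continuous, and $(f_s)_r=f_{r+s}$. We need the following form of Jensen's trace inequality (compare \cite{HP}).

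\begin{proposition}\label{jensen}
Let $a,b\in A^n$ be normal tuples with $\delta_A(a,b)\leq r$. Then $\tau(f_r(a))\leq\tau(f(b))$ for all $\tau\in\T(A)$ and all convex $f\colon\C^n\to[0,\infty)$.
\end{proposition}
\begin{proof}
Since $f_s(a)\to f_r(a)$ as $s\searrow r$ and $\tau$ is lower semicontinuous, we may assume that $\delta_A(a,b)<r$. Choose a convex combination $\Phi$ of inner automorphisms with $\|a-\Phi(b)\|\leq r$. If $\ell(z)=c+\Re\sum_j\xi_jz_j$ is a real affine function, then $\ell_r=\ell-r\sum_j|\xi_j|$. Thus $\ell\leq f$ implies that
\begin{equation}\label{affine}
\ell_r(a)\leq c+\Re\sum_j\xi_j\Phi(b_j)=\Phi(\ell(b))\leq\Phi(f(b)).
\end{equation}

Let $\epsilon>0$ and $z\in\C^n$. We claim that there is an affine $\ell\leq f$ with $(f_r-\epsilon)_+\leq\ell_r$ near $z$. If $f_r(z)<\epsilon$, take $\ell=0$. Otherwise, separate the epigraph of $f$ from the convex set $\{(w,f_r(z))\mid|w-z|\leq r\}$. This gives an affine $\ell\leq f$ with $\ell_r(z)\geq f_r(z)>(f_r(z)-\epsilon)_+$, and the claim follows by continuity.

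Using a partition of unity on the joint spectrum $\spec(a)$, we get finitely many affine functions $\ell^{(i)}\leq f$ and positive elements $h_i\in C^*(1,a)$ such that $\sum_ih_i^2=1$ and
\[
(f_r(a)-\epsilon)_+\leq\sum_ih_i\ell^{(i)}_r(a)h_i\leq\sum_ih_i\Phi(f(b))h_i.
\]
The second inequality comes from \eqref{affine}. The trace of the right side is $\tau(\Phi(f(b)))=\tau(f(b))$. Now let $\epsilon\to0$.
\end{proof}

\section{Factor case}\label{factors}
In this section $M$ is a factor. We fix a faithful normal trace $\tau_M\colon M_+\to[0,\infty]$ such that a projection has finite trace exactly when it is finite. In type I it is the usual trace, and in type III it is infinite on every nonzero positive element. We recall that $p\precsim q$ if $p$ is finite and $\tau_M(p)\leq\tau_M(q)$, and also if $p$ is $\sigma$-finite and $q$ is infinite. The goals of the section are Proposition \ref{factornormal}, for normal tuples, and Proposition \ref{comparison}, for arbitrary tuples.

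In the first two lemmas, $(p_i)_{i=1}^m$ and $(q_j)_{j=1}^l$ are families of nonzero projections in $M$, each adding up to $1$. Let $\Delta\subseteq\R^l$ be the simplex of probability vectors. We call an $m\times l$ matrix $(t_{ij})$ a \emph{plan} if its rows belong to $\Delta$ and
\[
\sum_{i=1}^m\tau_M(p_i)t_{ij}\leq\tau_M(q_j)\quad\hbox{for all }j.
\]

\begin{lemma}\label{birkhoff}
If $(t_{ij})$ is a plan, then $(\sum_it_{ij}p_i)_{j=1}^l\in\K_M((q_j)_{j=1}^l)$.
\end{lemma}
\begin{proof}
Let $S$ be the weak* closed convex hull of the tuples $(d^*q_jd)_j$ with $\|d\|\leq1$. The entries of such a tuple add up to $d^*d$, and those of $(\sum_it_{ij}p_i)_j$ add up to $1$. So, by Lemma \ref{contractions}, it suffices to show that the latter tuple is in $S$. Taking $d$ to be a sum of partial isometries, we see that $S$ contains every tuple $(g_j)_j$ of pairwise orthogonal projections with $g_j\precsim q_j$.

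Suppose that $M$ has type III. The matrix $(t_{ij})$ is a convex combination of $0$--$1$ matrices with a single $1$ in each row. Hence $(\sum_it_{ij}e_i)_j\in S$ for all $\sigma$-finite projections $e_i\leq p_i$. We conclude by letting $e_i\nearrow p_i$.

Suppose that $M$ is semifinite. It suffices to show that $(\sum_it_{ij}e_i)_j\in S$ for all finite projections $e_i\leq p_i$. Let $0<\eta<1$. Choose $N\in\N$ such that
\[
\eta N\tau_M(q_j)\leq c_j:=\lfloor N\tau_M(q_j)\rfloor\quad\hbox{for all }j,
\]
where $\lfloor\infty\rfloor=\infty$. In type I we take $N=1$; in type II any large $N$ will do. Under each $e_i$ choose $\lfloor N\tau_M(e_i)\rfloor$ orthogonal projections of trace $1/N$. List all these projections as $(g_\alpha)_\alpha$, with $g_\alpha\leq e_{i(\alpha)}$.

The matrix $(\eta t_{i(\alpha)j})_{\alpha,j}$ has row sums at most $1$ and $j$-th column sum at most $c_j$. It is therefore a convex combination of $0$--$1$ matrices obeying the same bounds. To see this, replace each infinite $c_j$ by the number of rows, split column $j$ into $c_j$ equal columns, and apply Birkhoff's theorem for doubly substochastic matrices. For each of these $0$--$1$ matrices $(s_{\alpha j})$, the projections $\sum_\alpha s_{\alpha j}g_\alpha$ are finite, pairwise orthogonal, and of trace at most $\tau_M(q_j)$. Hence
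\[
\Big(\eta\sum_it_{ij}e_i'\Big)_j\in S,\quad\hbox{where }e_i'=\sum_{i(\alpha)=i}g_\alpha.
\]
In type I we have $e_i'=e_i$. In type II we have $\tau_M(e_i-e_i')\leq1/N$, and we let $N\to\infty$. Finally, let $\eta\to1$.
\end{proof}

The next lemma is a variant of the Blackwell--Sherman--Stein theorem (see \cite{strassen}) that allows infinite masses.

\begin{lemma}\label{transport}
Let $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_l\in\C^n$ and $r\geq0$. Suppose that
\[
\sum_i\tau_M(p_i)f_r(\alpha_i)\leq\sum_j\tau_M(q_j)f(\beta_j)
\]
for all convex $f\colon\C^n\to[0,\infty)$. Then there is a plan with $|\alpha_i-\sum_jt_{ij}\beta_j|\leq r$ for all $i$.
\end{lemma}
\begin{proof}
For $t\in\Delta$ write $\beta(t)=\sum_jt_j\beta_j$. Set
\[
\Delta_i=\{t\in\Delta\mid|\alpha_i-\beta(t)|\leq r\},\qquad G=\{j\mid\tau_M(q_j)<\infty\}.
\]
Let $\lambda\in[0,\infty)^l$ be supported on $G$ and let $N>0$. The function
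\[
f(z)=\min_{t\in\Delta}\big(\lambda\cdot t+N|z-\beta(t)|\big)
\]
is convex and nonnegative, and $f(\beta_j)\leq\lambda_j$. Moreover,
\[
f_r(\alpha_i)=\min_{t\in\Delta}\big(\lambda\cdot t+N(|\alpha_i-\beta(t)|-r)_+\big).
\]
By compactness of $\Delta$, as $N\to\infty$ this increases to $m_i(\lambda):=\min_{t\in\Delta_i}\lambda\cdot t$, where $\min\varnothing=\infty$. Therefore
\begin{equation}\label{dual}
\sum_i\tau_M(p_i)m_i(\lambda)\leq\sum_{j\in G}\lambda_j\tau_M(q_j)<\infty.
\end{equation}
In particular, every $\Delta_i$ is nonempty. If $p_i$ is infinite, then \eqref{dual} for the indicator function of $G$ shows that some $t\in\Delta_i$ vanishes on $G$. We take this $t$ as row $i$.

To choose the other rows, consider the compact convex set
\[
\Big\{\sum_{p_i\text{ finite}}\tau_M(p_i)\,t^{(i)}|_G\ \Big|\ t^{(i)}\in\Delta_i\Big\}\subseteq\R^G.
\]
We need it to meet $\{y\in\R^G\mid y_j\leq\tau_M(q_j)\hbox{ for all }j\in G\}$. If it does not, strict separation yields $\lambda\in\R^G$, necessarily nonnegative, such that
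\[
\sum_{p_i\text{ finite}}\tau_M(p_i)m_i(\lambda)>\sum_{j\in G}\lambda_j\tau_M(q_j).
\]
This contradicts \eqref{dual}.
\end{proof}

\begin{proposition}\label{factornormal}
Let $a,b\in M^n$ be normal tuples and $r\geq0$. If $\tau_M(f_r(a))\leq\tau_M(f(b))$ for all convex $f\colon\C^n\to[0,\infty)$, then $\dw_M(a,b)\leq r$.
\end{proposition}
\begin{proof}
Let $\epsilon>0$. Choose a Borel map $g\colon\spec(a)\cup\spec(b)\to\C^n$ with finite range such that $|g(z)-z|\leq\epsilon$ for all $z$. Write
\[
a'=g(a)=\sum_i\alpha_ip_i,\qquad b'=g(b)=\sum_j\beta_jq_j,
\]
with nonzero spectral projections $p_i$ and $q_j$. For convex $f\geq0$ we have $f_{r+2\epsilon}(g(z))\leq(f_\epsilon)_r(z)$ and $f_\epsilon(z)\leq f(g(z))$. The hypothesis, applied to $f_\epsilon$, gives
\[
\tau_M(f_{r+2\epsilon}(a'))\leq\tau_M((f_\epsilon)_r(a))\leq\tau_M(f_\epsilon(b))\leq\tau_M(f(b')).
\]
By Lemma \ref{transport}, there is a plan such that $c=\sum_j\beta_j\sum_it_{ij}p_i$ satisfies $\|a'-c\|\leq r+2\epsilon$. By Lemma \ref{birkhoff}, $c\in\K_M(b')$. Lemma \ref{triangle} now gives $\dw_M(a,b)\leq r+4\epsilon$.
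\end{proof}

We turn to arbitrary tuples. We use the following standard consequences of the work of Connes and of Choi and Effros (see \cite[Chapters XV and XVI]{takesaki}). Every representation of a nuclear C*-algebra generates an injective von Neumann algebra. An injective von Neumann algebra with separable predual is hyperfinite, and its identity map is a point-weak* limit of maps that factor through matrix algebras by u.c.p. maps. If it also has a faithful normal tracial state, then it embeds in the hyperfinite II$_1$ factor, preserving the unit and the trace.

Let $J$ be the norm closed ideal of $M$ generated by the finite projections. A positive element $x$ is in $J$ if and only if $\chi_{(\epsilon,\infty)}(x)$ is finite for all $\epsilon>0$. The next two results adapt \cite[Section 3]{CGNN}, where homomorphisms of equal rank are compared. The separate treatment of $J$ and $M/J$ is taken from there.

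\begin{lemma}\label{essential}
Suppose that $M$ is infinite and injective, with separable predual. Let $\psi\colon M\to M$ be a u.c.p. map vanishing on $J$ and let $q$ be a finite projection. Then $\psi$ is a point-weak* limit of maps $x\mapsto s^*xs$ with $s\in M$, $\|s\|\leq1$, and $qs=0$.
\end{lemma}
\begin{proof}
After composing $\psi$ with approximations of the identity, we may assume that it factors through a matrix algebra by u.c.p. maps, the first of which vanishes on $J$. Choose isometries $v_1,v_2,\ldots\in M$ with $\sum_kv_kv_k^*=1$, and put $\Psi(x)=\sum_kv_k\psi(x)v_k^*$. Then $\Psi$ induces a nuclear u.c.p. map from $M/J$ to itself. The algebra $M/J$ is simple and purely infinite, since every infinite projection of $M$ is equivalent to $1$.

By a lemma of Kirchberg \cite[Proposition 1.7]{KP}, a nuclear u.c.p. map from a unital simple purely infinite C*-algebra to itself is a point-norm limit of maps $x\mapsto s^*xs$ with $s$ an isometry. Let $F\subseteq M$ be finite and $\epsilon>0$. Lift a suitable isometry of $M/J$ to a contraction and multiply it on the left by $1-q$. We get a contraction $s$ with $qs=0$ and elements $y_x\in J$ such that
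\[
\|s^*xs-\Psi(x)-y_x\|<\epsilon\quad\hbox{for }x\in F.
\]
Hence $\|(sv_k)^*x(sv_k)-\psi(x)-v_k^*y_xv_k\|<\epsilon$ for all $k$. It remains to see that $v_k^*yv_k\to0$ weak* for $y\in J$. For a finite projection $y$ this follows from $\sum_k\tau_M(v_k^*yv_k)=\tau_M(y)<\infty$, and such projections span a dense subspace of $J$.
\end{proof}

\begin{proposition}\label{comparison}
Suppose that $M$ is injective, with separable predual. Let $C$ be a unital C*-algebra and let $\rho,\pi\colon C\to M$ be unital homomorphisms with $\tau_M\circ\rho\leq\tau_M\circ\pi$ on $C_+$. Then $\rho(c)\in\K_M(\pi(c))$ for all $c\in C^n$.
\end{proposition}
\begin{proof}
Write $\tau=\tau_M$ and $I=\pi^{-1}(J)$. Extend $\rho|_I$ and $\pi|_I$ to normal homomorphisms $\tilde\rho,\tilde\pi\colon I^{**}\to M$.

\emph{Step 1: comparison on $I^{**}$.} The ideal $I$ has an approximate unit of positive contractions $h$ with $\tau(\pi(h))<\infty$. For such an $h$, the functionals $y\mapsto\tau(\tilde\rho(hyh))$ and $y\mapsto\tau(\tilde\pi(hyh))$ are bounded and normal. The first is at most the second on $I_+$, hence on $I^{**}_+$. By the trace property, for $y\in I^{**}_+$,
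\[
\tau(\tilde\rho(y^{1/2}h^2y^{1/2}))\leq\tau(\tilde\pi(y^{1/2}h^2y^{1/2}))\leq\tau(\tilde\pi(y)).
\]
Since $\tau$ is weak* lower semicontinuous, $\tau\circ\tilde\rho\leq\tau\circ\tilde\pi$. In particular, $\ker\tilde\pi\subseteq\ker\tilde\rho$. So, setting $P=\tilde\pi(I^{**})$, there is a normal homomorphism $\theta\colon P\to M$ with $\theta\circ\tilde\pi=\tilde\rho$ and $\tau\circ\theta\leq\tau$.

Let $z$ be the unit of $P$ and $z'=\theta(z)$. Then $z$ commutes with $\pi(C)$, $z'$ commutes with $\rho(C)$, and $\theta(z\pi(x))=z'\rho(x)$ for $x\in C$. The projections of finite trace in $P$ form an increasing net with supremum $z$. Fix one of them, $q$.

\emph{Step 2: the finite part.} The algebra $qPq$ is the range of a conditional expectation on the finite injective algebra $qMq$, so it is hyperfinite. Let $F_1\subseteq F_2\subseteq\cdots$ be finite dimensional subalgebras of $qPq$ with unit $q$ and weak* dense union. Let $(e^{(\nu)}_{ij})$ be matrix units for $F_k$. Since $\tau\circ\theta\leq\tau$, there are $v_\nu\in M$ with $v_\nu^*v_\nu=\theta(e^{(\nu)}_{11})$ and $v_\nu v_\nu^*\leq e^{(\nu)}_{11}$. Set
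\[
w_k=\sum_{\nu,i}e^{(\nu)}_{i1}v_\nu\theta(e^{(\nu)}_{1i}).
\]
Then $w_k^*w_k=\theta(q)$, $w_kw_k^*\leq q$, and $w_k^*yw_k=\theta(y)$ for $y\in F_k$. Both $\theta$ and $y\mapsto w_k^*yw_k$ are contractive for the $2$-norm of $\tau$. Hence $w_k^*yw_k\to\theta(y)$ for all $y\in qPq$, in $2$-norm and therefore weak*. Taking $y=q\pi(x)q$, we get
\begin{equation}\label{finitepart}
w_k^*\pi(x)w_k\to\theta(q)\rho(x)\theta(q)\quad\hbox{for all }x\in C.
\end{equation}
If $M$ is finite, then $z=z'=1$. In that case we take $q=1$ and are done.

\emph{Step 3: the infinite part.} Suppose that $M$ is infinite. Then $\pi$ induces a unital embedding of $C/I$ in $M/J$. Let $\omega$ be a state of $C$ vanishing on $I$. The u.c.p. map $x\mapsto(1-z')\rho(x)+\omega(x)z'$ vanishes on $I$. Since $M$ is injective, this map equals $\psi\circ\pi$ for some u.c.p. map $\psi\colon M\to M$ vanishing on $J$. Let $s$ be a contraction with $qs=0$. The elements $d_\pm=w_k\pm s(1-z')$ are contractions, because their two summands have orthogonal ranges and orthogonal supports. For $x\in C$,
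\[
\tfrac12\big(d_+^*\pi(x)d_++d_-^*\pi(x)d_-\big)=w_k^*\pi(x)w_k+(1-z')s^*\pi(x)s(1-z').
\]
Let $s$ run through a net given by Lemma \ref{essential}, then let $k\to\infty$, and finally let $q\nearrow z$. By \eqref{finitepart}, the iterated weak* limit is $z'\rho(x)+(1-z')\rho(x)=\rho(x)$. Applying this simultaneously to $1,c_1,\dots,c_n$, we conclude by Lemma \ref{contractions}.
\end{proof}

\begin{lemma}\label{embedding}
Suppose that $M$ has separable predual. Let $B$ be a separable unital nuclear C*-algebra and let $\sigma\in\T(B)$ satisfy $\sigma(1)=\tau_M(1)$. Assume that $M$ has type II, or that $\sigma$ takes only the values $0$ and $\infty$. Then there is a unital homomorphism $\iota\colon B\to M$ with $\tau_M\circ\iota=\sigma$.
\end{lemma}
\begin{proof}
If $\sigma(1)<\infty$, then $M$ has type II$_1$. We embed $\pi_\sigma(B)''$ in a hyperfinite II$_1$ subfactor of $M$, preserving the trace.

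Suppose that $\sigma(1)=\infty$, so that $M$ is infinite. The closed span $L$ of $\{x\in B_+\mid\sigma(x)<\infty\}$ is a proper ideal of $B$. Choose a projection $e\in M$ with $e\sim1-e\sim1$. We first find a homomorphism $\iota_1\colon B\to eMe$, not necessarily unital, with $\tau_M\circ\iota_1=\sigma$ on $L_+$. If $\sigma$ takes only the values $0$ and $\infty$, it vanishes on $L_+$ and we take $\iota_1=0$.

Otherwise, $M$ has type II$_\infty$. The GNS representation of the densely finite trace $\sigma|_L$ generates a von Neumann algebra $P$, with a faithful normal semifinite trace that induces $\sigma|_L$ \cite[\S6.6]{dixmier}. The representation extends to a homomorphism $B\to P$, and $P$ is injective with separable predual. Choose projections $e_i\in P$ of finite trace whose central supports add up to $1$. Then $P$, with its trace, is a corner of the countable direct sum $\bigoplus_ie_iPe_i\,\overline\otimes\,B(\ell^2)$. Each $e_iPe_i$ is finite and injective, so it embeds in a finite corner of $M$, preserving the trace. Hence the direct sum embeds in $eMe$, preserving the trace. This gives $\iota_1$.

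The projection $1-\iota_1(1)$ is a sum of infinitely many infinite projections. Its corner thus contains a unital copy of $B(\ell^2)$ in which every nonzero positive element has infinite trace. Let $\iota_2$ be a unital homomorphism from $B$ to this copy with kernel $L$. Then $\iota=\iota_1+\iota_2$ is unital, $\tau_M\circ\iota$ agrees with $\sigma$ on $L_+$, and both are infinite on $B_+\setminus L$.
\end{proof}

\section{Normal tuples in C*-algebras}\label{normal}
The following reduction is valid for arbitrary tuples. It refines the passage to $A^{**}$ in \cite[Proposition 4.1]{NRS}.

\begin{proposition}\label{reduction}
Let $A$ be a unital C*-algebra and let $a,b\in A^n$ satisfy $\delta_A(a,b)>0$. There is a central projection $z\in A^{**}$ such that $M=zA^{**}$ is a factor and
\[
\delta_A(a,b)=\dw_M(za,zb).
\]
If $A$ is separable, then $M$ has separable predual.
\end{proposition}
\begin{proof}
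Put $\delta=\delta_A(a,b)$. The dual of $A^n$ is $(A^*)^n$ with the norm $\|\varphi\|=\sum_j\|\varphi_j\|$. Define
\[
\Gamma(\varphi)=\Re\varphi(a)-\sup_{u\in\U(A)}\Re\varphi(u^*bu).
\]
This function is concave, positively homogeneous, and weak* upper semicontinuous. By the Hahn--Banach theorem, its maximum on the unit ball is $\delta$. The maximizers form a nonempty weak* compact convex set. Let $\varphi$ be an extreme point of this set. Since $\delta>0$, we have $\|\varphi\|=1$.

By Kaplansky's density theorem for unitaries, the supremum defining $\Gamma$ may be taken over $\U(A^{**})$. Let $e\in A^{**}$ be a central projection, and put $\varphi'=\varphi(e\,\cdot)$ and $\varphi''=\varphi((1-e)\,\cdot)$. Unitaries can be chosen independently in $eA^{**}$ and $(1-e)A^{**}$, so
\[
\delta=\Gamma(\varphi)=\Gamma(\varphi')+\Gamma(\varphi'')\leq\delta\|\varphi'\|+\delta\|\varphi''\|=\delta.
\]
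If $\varphi'$ and $\varphi''$ were both nonzero, their normalizations would be distinct maximizers having $\varphi$ as a proper convex combination. So one of them is zero. It follows that the central support $z$ of $\varphi$ is a minimal central projection, and $M=zA^{**}$ is a factor.

Now $\varphi$ is a normal functional of norm one on $M^n$, and $\Re\varphi(za-c)\geq\delta$ for all $c\in\K_M(zb)$. Thus $\dw_M(za,zb)\geq\delta$, and the reverse inequality always holds. Finally, the GNS representation of any normal state of $M$ is faithful, and it acts on a separable Hilbert space if $A$ is separable.
\end{proof}

\begin{theorem}\label{distance}
Let $A$ be a unital C*-algebra and let $a,b\in A^n$ be normal tuples. Then $\delta_A(a,b)$ is the least $r\geq0$ such that
\begin{equation}\label{conditions}
\tau(f_r(a))\leq\tau(f(b))\quad\hbox{for all $\tau\in\T(A)$ and all convex $f\colon\C^n\to[0,\infty)$.}
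\end{equation}
\end{theorem}
\begin{proof}
By Proposition \ref{jensen}, \eqref{conditions} holds for $r=\delta_A(a,b)$. Suppose that it holds for some $r<\delta_A(a,b)$. Let $z$ and $M$ be as in Proposition \ref{reduction}. The trace $x\mapsto\tau_M(zx)$ belongs to $\T(A)$. So Proposition \ref{factornormal} gives $\delta_A(a,b)=\dw_M(za,zb)\leq r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Condition (i) says that $\delta_A(a,b)=0$, and (ii) is \eqref{conditions} with $r=0$.
\end{proof}

\begin{remark}\label{recover}
On a compact real interval, a nonnegative continuous convex function is a uniform limit, from below, of nonnegative linear combinations of the functions $1$, $(x-t)_+$, and $(-x-t)_+$, with $t\in\R$. For single selfadjoint elements it is therefore enough to test these functions. In this way we recover \cite[Theorem 1.1]{NRS}.
\end{remark}

For simple algebras we get the following result. For a normal element in an algebra of tracial rank zero, a tracial description was given in \cite{HL}.

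\begin{corollary}
Let $A$ be a simple unital C*-algebra and let $a,b\in A^n$ be normal tuples.
\begin{enumerate}[(i)]
\item If $A$ has a tracial state, then $a\maj b$ if and only if $\tau(f(a))\leq\tau(f(b))$ for all tracial states $\tau$ and all convex $f\colon\C^n\to[0,\infty)$.
\item If $A$ has no tracial state, then $a\maj b$ if and only if $\spec(a)\subseteq\co(\spec(b))$.
\end{enumerate}
\end{corollary}
\begin{proof}
The only unbounded trace in $\T(A)$ is the one that is infinite on $A_+\setminus\{0\}$. For this trace, Theorem \ref{mainthm} (ii) says that $f(b)=0$ implies $f(a)=0$. In case (i) this follows from the inequalities for a tracial state, which is faithful. In general it is equivalent to $\spec(a)\subseteq\co(\spec(b))$: the zero set of $f$ is convex, and the distance to $\co(\spec(b))$ is an allowed choice of $f$.
\end{proof}

\section{Arbitrary tuples in nuclear C*-algebras}\label{nuclear}

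\begin{theorem}\label{nucleardistance}
Let $A$ and $B$ be separable unital nuclear C*-algebras, with $A$ nowhere scattered. Let $a,b\in A^n$ and $a',b'\in B^n$ be tuples of contractions. Suppose that for each $\tau\in\T(A)$ there is $\sigma\in\T(B)$ such that
\begin{equation}\label{domination}
\tau_a\leq\sigma_{a'}\quad\hbox{and}\quad\sigma_{b'}\leq\tau_b.
\end{equation}
Then $\delta_A(a,b)\leq\delta_B(a',b')$.
\end{theorem}
\begin{proof}
We may assume that $\delta_A(a,b)>0$. Let $z$ and $M$ be as in Proposition \ref{reduction} and write $\pi(x)=zx$. Then $M$ is injective, with separable predual. Let $\tau=\tau_M\circ\pi$ and choose $\sigma$ as in \eqref{domination}. Evaluating both inequalities at $1$ gives $\sigma(1)=\tau_M(1)$.

Suppose that $M$ is not of type II. Then $\tau$ takes only the values $0$ and $\infty$. This is clear in type III. If $M=B(H)$, it holds because $\pi$ is irreducible, so that $\pi(A)$ contains no nonzero compact operator. In these cases we replace $\sigma$ by $\infty\cdot\sigma\in\T(B)$, which preserves \eqref{domination}.

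In every case, Lemma \ref{embedding} now gives a unital homomorphism $\iota\colon B\to M$ with $\tau_M\circ\iota=\sigma$. By \eqref{domination} and two applications of Proposition \ref{comparison} with $C=\mathcal C_n$,
\[
\pi(a)\in\K_M(\iota(a'))\quad\hbox{and}\quad\iota(b')\in\K_M(\pi(b)).
\]
Hence, by Lemma \ref{triangle},
\[
\delta_A(a,b)=\dw_M(\pi(a),\pi(b))\leq\dw_M(\iota(a'),\iota(b'))\leq\delta_B(a',b').\qedhere
\]
\end{proof}

In particular, among separable unital nuclear nowhere scattered C*-algebras, $\delta_A(a,b)$ depends only on the set $\mathrm D_A(a,b)$.

Let us show that elementary subquotients are an obstruction. We rely on the fact that a correlation matrix built from anticommuting symmetries need not be an average of rank one correlation matrices. This idea comes from Dykema and Juschenko \cite{DJ} and Haagerup and Musat \cite{HM}; see also \cite{KS} for related examples.

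\begin{proposition}\label{obstruction}
Let $A$ be a unital C*-algebra with a representation $\pi\colon A\to B(H)$ such that $\dim H\geq6$ and $\pi(A)$ contains the compact operators. Then there are contractions $a,b\in A$ such that $a\otimes1\maj b\otimes1$ in $A\otimes M_2(\C)$, while $a\maj b$ fails in $A$.
\end{proposition}
\begin{proof}
We ignore norms, since $a$ and $b$ can be rescaled. Let $s_1,s_2,s_3\in M_2(\C)$ be the Pauli matrices, and set
\begin{equation}\label{relations}
s_4=\frac{s_1+s_2}{\sqrt2},\qquad s_5=\frac{s_1+s_3}{\sqrt2},\qquad s_6=\frac{s_2+s_3}{\sqrt2}.
\end{equation}
All six are selfadjoint unitaries. In $M_6(\C)$, let $D=\mathrm{diag}(1,2,\dots,6)$, let $E$ have all entries equal to $1$, and let $G=(\tr(s_js_k))_{j,k}$, where $\tr$ is the normalized trace. Put $x=D+iG$ and $y=D+iE$. The unitary $u=\mathrm{diag}(s_1,\dots,s_6)$ satisfies
\[
(\id\otimes\tr)(u^*(y\otimes1)u)=x.
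\]
Averaging further over conjugation by $1$, $1\otimes s_1$, $1\otimes s_2$, and $1\otimes s_3$, we see that $x\otimes1$ is an average of four unitary conjugates of $y\otimes1$.

Regard $M_6(\C)$ as a corner of the compact operators on $H$. The cone over a matrix algebra is projective \cite{loring}, so this inclusion lifts to a completely positive order zero map $\phi\colon M_6(\C)\to A$. By \cite{WZ}, $\phi=\phi(1)\theta(\cdot)$ for a homomorphism $\theta\colon M_6(\C)\to A^{**}$ whose range commutes with $\phi(1)$. Let $a=\phi(x)$ and $b=\phi(y)$. Using unitaries of the form $(\theta\otimes\id)(w)+(1-\theta(1))\otimes1$, we see that $a\otimes1$ is an average of unitary conjugates of $b\otimes1$ in $(A\otimes M_2(\C))^{**}$. By Proposition \ref{reduction}, $a\otimes1\maj b\otimes1$.

Suppose that $a\maj b$ in $A$. Apply $\pi$ and compress to the corner. In finite dimensions the convex hull of a compact set is compact, so we obtain a finite convex combination
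\[
x=\sum_kt_kd_k^*yd_k,\qquad t_k>0,
\]
with contractions $d_k\in M_6(\C)$. The real parts give $D=\sum_kt_kd_k^*Dd_k$. Since $D$ is positive definite, taking traces shows that each $d_k$ is unitary. By strict convexity of the Hilbert--Schmidt norm, $d_k^*Dd_k=D$, so each $d_k$ is diagonal. The imaginary parts then give $G=\sum_kt_k\xi_k\xi_k^*$, where the vectors $\xi_k\in\C^6$ have entries of modulus one.

Each $\xi_k$ is orthogonal to $\ker G$, so its entries satisfy the linear relations \eqref{relations}. Thus any two of its first three entries have a sum of modulus $\sqrt2$. These entries are then three pairwise orthogonal unit vectors in $\C=\R^2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nuclearthm}]
The irreducible representations of $M_k(A)$ are the amplifications of those of $A$. So if $A$ is nowhere scattered, then so is $M_k(A)$, and (ii) follows from Theorem \ref{nucleardistance}.

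If $A$ is not nowhere scattered, then Proposition \ref{obstruction} applies to $M_6(A)$ and yields $a,b$. Let $B=M_6(A)\otimes M_2(\C)$, $a'=a\otimes1$, and $b'=b\otimes1$. The map $\sigma\mapsto\sigma(\,\cdot\otimes1)$ takes $\T(B)$ onto $\T(M_6(A))$. Hence $\mathrm D_{M_6(A)}(a,b)=\mathrm D_B(a',b')$, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplethm}]
Denote by $(*)$ the condition that $b_j\mapsto a_j$ defines a u.c.p. map. We make two observations.

First, $(*)$ holds if $\pi(a)\in\K_M(\pi(b))$ for some unital homomorphism $\pi$ from $A$ to a nonzero von Neumann algebra $M$. Indeed, $\pi$ is injective, and a point-weak* cluster point of suitable averages of inner automorphisms is a u.c.p. map taking $\pi(b)$ to $\pi(a)$.

Second, $(*)$ implies that $\pi(a)\in\K_M(\pi(b))$ for every unital homomorphism $\pi$ into an infinite injective factor $M$ with separable predual. Indeed, since $A$ is simple, $\pi$ induces an embedding of $A$ in $M/J$. By injectivity of $M$, there is a u.c.p. map $\psi\colon M\to M$ that vanishes on $J$ and takes $\pi(b)$ to $\pi(a)$. Now apply Lemma \ref{essential} with $q=0$, followed by Lemma \ref{contractions}.

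(ii) Since $A$ has no tracial state, every factor summand of $A^{**}$ is infinite. The result follows from the two observations and Proposition \ref{reduction}.

(i) Suppose that $a\maj b$, and let $\tau$ be a tracial state. By continuity, we may assume that $a=\sum_it_iu_i^*bu_i$ is a finite convex combination. By Lemma \ref{embedding}, $\tau$ is induced by a unital homomorphism $\iota$ into the hyperfinite II$_1$ factor. Approximate $\iota(b)$ and the $\iota(u_i)$ in $2$-norm by a tuple of contractions $y$ and unitaries $v_i$ in a unital matrix subalgebra. Then $x=\sum_it_iv_i^*yv_i$ approximates $\iota(a)$, and $x\maj y$. In the limit we get $\tau(p(a))\leq\tau(q(b))$ for all admissible $(p,q)$.

Conversely, assume these inequalities. Let $\pi$ be a representation of $A$ generating a finite factor $M$. Then $M$ is the hyperfinite II$_1$ factor. Let $\tau$ be the induced tracial state on $A$. Consider the weak* closure of the set of pairs $(\tr_x,\tr_y)$ of states on $\mathcal C_n$, where $x\maj y$ are tuples of contractive matrices. Taking direct sums shows that this closure is convex. It contains $(\tau_a,\tau_b)$. Otherwise, the Hahn--Banach theorem and the density of the $*$-polynomials in $\mathcal C_n$ would give, after adding a constant to $q$, an admissible pair with $\tau(p(a))>\tau(q(b))$.

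So there are tuples $x^{(k)}\maj y^{(k)}$, in unital matrix subalgebras of $M$, that converge in distribution to $\pi(a)$ and $\pi(b)$, respectively. Let $\omega$ be a free ultrafilter on $\N$. Any two trace preserving embeddings in $M^\omega$ of a hyperfinite tracial von Neumann algebra with separable predual are unitarily conjugate (see \cite{jung}). We apply this to the von Neumann algebra generated by $\pi(a)$, and to the one generated by $\pi(b)$. We get unitaries $v_k,w_k\in M$ such that, in $2$-norm along $\omega$,
\[
v_k^*x^{(k)}v_k\to\pi(a)\quad\hbox{and}\quad w_k^*y^{(k)}w_k\to\pi(b).
\]
Since $v_k^*x^{(k)}v_k$ is a convex combination of unitary conjugates of $w_k^*y^{(k)}w_k$, it follows that $\pi(a)\in\K_M(\pi(b))$.

At least one such $\pi$ exists, because $A$ has an extreme tracial state. So $(*)$ holds by the first observation, and the second observation covers the infinite factor summands of $A^{**}$. By Proposition \ref{reduction}, $a\maj b$.
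\end{proof}

\begin{example}\label{free}
Without nuclearity, traces need not determine majorization even in a simple C*-algebra. Let $A=C^*_r(\mathbb F_2)$, with canonical generators $u,v$. Put $b=(u,v)$ and $a=(u,-v)$. There is an automorphism of $A$ taking $b$ to $a$. It fixes every element of $\T(A)$, since by Powers's theorem $A$ is simple with a unique tracial state $\tau$. Hence $\mathrm D_A(a,b)=\mathrm D_A(b,b)$.

Suppose that $a\maj b$. The functional $(x_1,x_2)\mapsto\Re\tau(u^*x_1-v^*x_2)$ takes the value $2$ at $a$. So there are unitaries $w_k$ with $w_k^*uw_k\to u$ and $w_k^*vw_k\to-v$ in $2$-norm. Then $w_k$ asymptotically commutes with $u$ and $v^2$. The nonamenable group generated by these two elements acts on $\mathbb F_2\setminus\{1\}$ by conjugation with cyclic stabilizers, so it has no almost invariant vectors in $\ell^2(\mathbb F_2\setminus\{1\})$. Thus $\|w_k-\tau(w_k)\|_2\to0$. This forces $w_k^*vw_k\to v$, a contradiction.
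\end{example}

\section{Uniform joint majorization}\label{uniform}
Under regularity assumptions, the number of unitaries needed for a normal tuple can be bounded in advance. Write $d_\tau(x)=\lim_k\tau(x^{1/k})$, with $\tau$ extended to the stabilization of $A$. As in \cite{NRS}, \emph{strict comparison of positive elements by traces} means the following: if $x$ and $y$ are positive elements of the stabilization and, for some $\gamma<1$, we have $d_\tau(x)\leq\gamma d_\tau(y)$ for all $\tau\in\T(A)$, then $x$ is Cuntz subequivalent to $y$.

For $x,y\in A_+$, write $x\prec_{\T}y$ if $\tau((x-t)_+)\leq\tau((y-t)_+)$ for all $\tau\in\T(A)$ and $t\geq0$. We use the following result of Ng, Robert, and Skoufranis.

\begin{proposition}[{\cite[Propositions 5.1 and 5.5]{NRS}}]\label{products}
Suppose that the C*-algebras $A_1,A_2,\dots$ all have strict comparison of positive elements by traces, or that their nuclear dimensions are bounded. If $(x_k)_k$ and $(y_k)_k$ are positive elements of $\prod_kA_k$ with $x_k\prec_{\T}y_k$ for all $k$, then $(x_k)_k\prec_{\T}(y_k)_k$.
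\end{proposition}

With Theorem \ref{mainthm} in hand, their compactness argument applies to normal tuples. It does not give an explicit value of $N$.

\begin{theorem}
Let $m,n\in\N$ and $\epsilon>0$. Let $\mathcal A$ be either the class of unital C*-algebras with strict comparison of positive elements by traces, or the class of unital C*-algebras of nuclear dimension at most $m$. There is $N\in\N$ with the following property. If $A\in\mathcal A$ and $a,b\in A^n$ are normal tuples of contractions with $a\maj b$, then there are $u_1,\dots,u_N\in\U(A)$ such that
\[
\Big\|a-\frac1N\sum_{i=1}^Nu_i^*bu_i\Big\|<\epsilon.
\]
\end{theorem}
\begin{proof}
Otherwise, for each $k$ there are $A_k\in\mathcal A$ and normal tuples of contractions $a^{(k)}\maj b^{(k)}$ in $A_k$ for which $N=k$ fails. They define normal tuples $a$ and $b$ in $\prod_kA_k$. Let $f\colon\C^n\to[0,\infty)$ be convex. Each function $(f-t)_+$ is convex too, so Theorem \ref{mainthm} gives $f(a^{(k)})\prec_{\T}f(b^{(k)})$ for all $k$. By Proposition \ref{products}, $\tau(f(a))\leq\tau(f(b))$ for all $\tau\in\T(\prod_kA_k)$. By Theorem \ref{mainthm} again, $a\maj b$. So, for some $N$, an average of $N$ unitary conjugates of $b$ lies at distance less than $\epsilon$ from $a$. Its $N$-th coordinate contradicts the choice of $a^{(N)}$ and $b^{(N)}$.
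\end{proof}

\end{document}
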